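# A short proof of the threshold for product Schur triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mattos, Mergoni Cecchelli and Parczyk proved that $(n\log n)^{-1/3}$ is the threshold for a random subset of $\{2,\dots,n\}$ to contain a solution of $ab=c$. We prove this in half a page, using a union bound, one application of Chebyshev's inequality, and the harmonic sum. The point is that once the integers up to $n^{1/3}$ are discarded, any two solutions share at most one element and no integer lies in more than $n^{2/3}$ solutions. The same observation gives the limit law at the threshold. We also give short proofs of the other theorems of their paper.

## 1. Introduction

Write $[2,n]=\{2,\dots,n\}$. A *product Schur triple*, or just a *triple*, is a solution $(a,b,c)$ of $ab=c$ in $[2,n]$, where $a=b$ is allowed. Let $R$ be the random set that contains each element of $[2,n]$ independently with probability $p=p(n)>0$. Logarithms are natural.

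**Theorem 1** (Mattos, Mergoni Cecchelli and Parczyk [6, Theorem 1.3]). *Write $p=\lambda\,(n\log n)^{-1/3}$. As $n\to\infty$,*
$$
\mathbb P(R\text{ contains a triple})\longrightarrow
\begin{cases}0&\text{if }\lambda\to0,\\ 1&\text{if }\lambda\to\infty.\end{cases}
$$

**Previous work.** The case $\lambda\to0$ is a union bound, so the substance is the case $\lambda\to\infty$. The authors of [6] remark that they do not expect a direct application of the second moment method to work. Their proof, the only one I know of, has four steps.

1. Expose $R$ in two rounds, which reduces the problem to bounding the size of a random product set from below.
2. Use Wigert's divisor bound to show that no integer up to $n$ has three representations in that product set.
3. Use Chernoff's inequality to control the random set in all the intervals $[a,n/a]$ with $a\le\sqrt n/2$.
4. Estimate a random harmonic sum by a block decomposition and Chebyshev's inequality.

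Lidón, Martínez, Morris and Ortega [5] have since studied the version with two or more colours. For linear equations, thresholds and Poisson limits were obtained by Rué, Spiegel and Zumalacárregui [7].

**What is new.** The main contribution is the proof of Theorem 1 in Section 2. It replaces all four steps by a single variance bound, applied to the triples whose elements exceed $n^{1/3}$. It is self-contained, and needs no divisor estimate, exponential tail bound or multi-round exposure.

The rest of the paper is not needed for Theorem 1. Section 3 shows that for constant $\lambda$ the probability in Theorem 1 tends to $1-e^{-\lambda^3/6}$, which to my knowledge is new. Section 4 reproves the other four theorems of [6] in slightly stronger forms.

## 2. Proof of Theorem 1

We use the standard second moment bound (see [1, Chapter 4]) in the following form.

**Lemma 2.** *Let $\mathcal F$ be a family of $m\ge1$ subsets of $[2,n]$, each of size $r$. Suppose that any two members share at most one element, and that each integer lies in at most $D$ members. Then*
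$$
\mathbb P(R\text{ contains no member of }\mathcal F)\le\frac1{mp^r}+\frac{rD}{mp}.
$$

*Proof.* Let $X$ count the members contained in $R$, so $\mathbb EX=mp^r$. Disjoint members appear independently. Each member meets at most $rD$ others, and two distinct members that meet cover $2r-1$ integers. Hence $\operatorname{Var}X\le mp^r+mrDp^{2r-1}$. By Chebyshev's inequality, $\mathbb P(X=0)\le\operatorname{Var}X/(\mathbb EX)^2$. ∎

*Proof of Theorem 1.* For $1\le t\le\sqrt n$, let $\mathcal F_t$ be the family of sets $\{a,b,ab\}$ with $t<a<b$ and $ab\le n$. Then
$$
|\mathcal F_t|=\sum_{t<a\le\sqrt n}\bigl(\lfloor n/a\rfloor-a\bigr)=n\log\frac{\sqrt n}{t}+O(n).\tag{1}
$$

Suppose that $\lambda\to0$. The elements of a triple form either a member of $\mathcal F_1$ or a pair $\{a,a^2\}$. So $R$ contains a triple with probability at most
$$
|\mathcal F_1|\,p^3+\sqrt n\,p^2=O(\lambda^3+\lambda^2)\to0 .
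$$

Suppose that $\lambda\to\infty$. Take $\mathcal F=\mathcal F_{n^{1/3}}$, which has $m\sim\frac16n\log n$ members by (1). Every member satisfies
$$
a<b<n^{2/3}<ab .
$$
This has two consequences.

* *Two members share at most one element.* Indeed, any two elements of a member determine the third. It is their product if both are below $n^{2/3}$, and the larger divided by the smaller otherwise.
* *Each integer $v$ lies in at most $n^{2/3}$ members.* Indeed, a member containing $v$ contains some $w\ne v$ below $n^{2/3}$, and it is determined by $v$ and $w$.

By Lemma 2, the probability that $R$ contains no triple is at most
$$
\frac1{mp^3}+\frac{3n^{2/3}}{mp}=O\!\left(\frac1{\lambda^3}+\frac1{\lambda(\log n)^{2/3}}\right)\to0 .\qquad∎
$$

## 3. The limit law at the threshold

Let $W$ be the number of pairs $a\le b$ with $a,b,ab\in R$.

**Theorem 3.** *Fix $\lambda>0$ and let $p=\lambda(n\log n)^{-1/3}$. Then $W$ converges in distribution to a Poisson variable of mean $\lambda^3/6$. In particular,*
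$$
\mathbb P(R\text{ contains a triple})\to1-e^{-\lambda^3/6}.
$$

We use the Chen–Stein bound of Arratia, Goldstein and Gordon [3, Theorem 1]. Let $X=\sum_e I_e$ be a finite sum of indicator variables. Suppose that each index $e$ lies in a set $B_e$ of indices such that $I_e$ is independent of $(I_f)_{f\notin B_e}$. Then the total variation distance between the law of $X$ and the Poisson law of mean $\mathbb EX$ is at most
$$
\sum_e\sum_{f\in B_e}\mathbb EI_e\,\mathbb EI_f+\sum_e\sum_{f\in B_e\setminus\{e\}}\mathbb E(I_eI_f).\tag{2}
$$

*Proof.* Let $X$ count the members of $\mathcal F=\mathcal F_{n^{1/3}}$ contained in $R$. Then $\mathbb EX=mp^3\to\lambda^3/6$. Let $B_e$ consist of the members that meet $e$. By the two properties of $\mathcal F$ proved above, (2) is at most
$$
3mn^{2/3}(p^6+p^5)=O\bigl((\log n)^{-2/3}\bigr).
$$
So $X$ has the stated limit. If $W\neq X$, then $R$ contains an integer at most $n^{1/3}$ or a pair $\{a,a^2\}$. This has probability at most $n^{1/3}p+\sqrt n\,p^2\to0$. ∎

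The last step, discarding small integers because $R$ is unlikely to contain any, is also used in [5] for the lower bound on the two-colour threshold.

**Remark.** By (1), $\mathbb EW\to\lambda^3/2$, which is three times the mean of the limit law. So two thirds of the expectation comes from the rare event that $R$ has an element at most $n^{1/3}$. The second moment method does fail for $W$ itself: the sets $\{2,b,2b\}$ alone contribute order $n^2p^5\to\infty$ to its variance. The cutoff removes this obstruction and costs only a constant factor in the expectation.

## 4. The other theorems of [6]

### 4.1 Randomly perturbed sets

Put $\delta=1-(1+\log\log2)/\log2$ and $h(u)=u^\delta(\log(2/u))^{-3/2}$. The function $h$ increases from $0$ to $\infty$ on $(0,2)$. As in [6], the arithmetic input is the following result.

**Ford's theorem** [4, Theorem 1]. *There is an absolute constant $\gamma\in(0,1)$ with the following property. Let $n>10^5$, $100\le y\le\sqrt n$ and $2y\le z\le y^2$, and write $z=y^{1+u}$. Then the set $H$ of positive integers up to $n$ that have a divisor in $(y,z]$ satisfies*
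$$
\gamma\, h(u)\,n\le|H|\le\gamma^{-1}h(u)\,n .
$$

**Theorem 4.** *Let $\alpha=\alpha(n)\le2^{-7}$ satisfy $\alpha(\log n)^\delta\to\infty$. Define $u$ by $h(u)=\alpha$, and put $y=n^{1/(2+u)}$.*

(i) *For large $n$ there is a set $C\subseteq[2,n]$ with $|C|\ge(1-2\alpha/\gamma)n$ such that, whenever $py\to0$, the probability that $C\cup R$ contains a triple tends to $0$.*

(ii) *If $C\subseteq[2,n]$ has $|C|\ge(1-\gamma\alpha/2)n$, and $\alpha py\to\infty$, then this probability tends to $1$.*

In the notation of [6], $u=4f(\alpha)$ and $y=n^{1/2-\beta(\alpha)}$. So this is [6, Theorem 1.5], with a slightly wider range of $\alpha$. The set in (i) and the graph in (ii) are essentially those of [6]. Lemma 2 replaces their two-round exposure, and their technical estimates on $f$ are not needed.

*Proof.* Put $z=n/y=y^{1+u}$. Since $h(1/2)>2^{-7}$, we have $u<1/2$. Hence $n^{2/5}\le y\le z\le n^{3/5}=o(\alpha n)$. Also $\alpha\le u^\delta$, so $u\log n\to\infty$ and $z/y=y^u\to\infty$. Thus Ford's theorem applies for large $n$ and gives $\gamma\alpha n\le|H|\le\alpha n/\gamma$.

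(i) Let $C$ be the set of integers in $(y,n]\setminus H$. It has the required size. With probability tending to $1$, the set $R$ has no element at most $y$, since $py\to0$, and contains no triple, by Theorem 1. Assume both, and suppose that $ab=c$ in $C\cup R$. Then $a,b>y$, and hence $a,b<n/y=z$. So $a,b,c$ all lie in $H$, and therefore in $R$. This is a contradiction.

(ii) We have $|C\cap H|\ge\gamma\alpha n/2$. Remove from $C\cap H$ the squares and the integers at most $z$. For large $n$ this leaves $m\ge\gamma\alpha n/3$ integers. Each is a product of two distinct integers in $[2,z]$, namely a divisor in $(y,z]$ and its cofactor. Choose one such pair for each. By Lemma 2 with $r=2$ and $D=z$, the probability that $R$ contains none of these $m$ pairs is at most
$$
\frac1{mp^2}+\frac{2z}{mp}=O\!\left(\frac1{(\alpha py)^2}+\frac1{\alpha py}\right)\to0 .\qquad∎
$$

If moreover $\alpha\to0$, apply (i) with $\gamma\alpha/2$ and (ii) with $2\alpha/\gamma$ in place of $\alpha$. In both cases $u\to0$, so $y=n^{1/2-o(1)}$, and $1/\alpha=n^{o(1)}$. Hence the perturbed threshold for sets of size at least $(1-\alpha)n$ is $n^{-1/2+o(1)}$. This is [6, Theorem 1.4].

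### 4.2 Large sets with no monochromatic triple

Let $S(k)$ be the least $s$ such that every $k$-colouring of $\{1,\dots,s\}$ has a monochromatic solution of $i+j=l$. Define $S'(k)$ in the same way, but accept a solution of either $i+j=l$ or $i+j=l-1$. Let $g_*(k,n)-1$ be the largest size of a subset of $[2,n]$ that can be $k$-coloured with no monochromatic triple.

**Theorem 5.** *For all $k\ge1$ and $n\ge2$, with $x=n^{1/S(k)}$,*
$$
n-n^{1/S'(k)}\le g_*(k,n)\le n-x+2\sqrt x .
$$

This contains [6, Theorem 1.1], which has the same lower bound and the upper bound $n-(1-\varepsilon)x$ for $n>(2/\varepsilon)^{S(k)^2}$. That upper bound is trivial for $\varepsilon\ge1$. For $\varepsilon<1$, the condition on $n$ gives $x>4/\varepsilon^2$, and so $2\sqrt x<\varepsilon x$.

The proof streamlines that of [6]. It uses bases that are not perfect powers, a device employed by Aragão, Chapman, Ortega and Souza [2] to count monochromatic triples.

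*Proof.* Call an integer $a\ge2$ a *base* if it is not a perfect power. Every integer greater than $1$ is a power of exactly one base. So the sets $\{a,a^2,\dots,a^{S(k)}\}$, for bases $a\le x$, are disjoint subsets of $[2,n]$. By the definition of $S(k)$, a set coloured with no monochromatic triple omits an element of each.

There are $\lfloor\sqrt x\rfloor-1$ squares in $[2,x]$. The other perfect powers in $[2,x]$ inject into these squares by $a^{2i+1}\mapsto a^{2i}$, where $a$ is a base. Hence the number of bases up to $x$ is at least $\lfloor x\rfloor+1-2\lfloor\sqrt x\rfloor\ge x-2\sqrt x$. This proves the upper bound.

For the lower bound, put $w=n^{1/S'(k)}$. Take a $k$-colouring $\chi$ of $\{1,\dots,S'(k)-1\}$ with no monochromatic $i,j,l$ such that $l\in\{i+j,i+j+1\}$. Give colour $\chi(i)$ to the integers in the block $(w^i,w^{i+1}]$. A product of integers from blocks $i$ and $j$ lies in block $i+j$ or $i+j+1$. So the integers in $(w,n]$ are coloured with no monochromatic triple. ∎

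### 4.3 Counting monochromatic triples

**Theorem 6.** *Every red–blue colouring of $[2,n]$ has at least $\sqrt n/12-1$ monochromatic triples.*

This implies the bound $n^{1/3-\varepsilon}$ of [6, Theorem 1.2]. The sharp bound $(2^{-3/2}-o(1))\sqrt n\log n$ is proved in [2], so only the brevity of the proof is of interest here. We use numbers of the form $2^j$, $2^ja$ and $2^ja^2$, as in [2, Section 2], but replace van der Waerden's theorem by two short cases.

*Proof.* Assume that $2$ is red, and let $a$ be odd with $3\le a\le\sqrt{n/8}$. We claim that some monochromatic triple has a product whose odd part is $a$ or $a^2$. Suppose not. All the numbers used below are at most $8a^2\le n$.

*Case 1: $4$ is red.* At most one of $a,2a,4a$ is red, so two of them, say $b<b'$, are blue. Then $b^2$ and $bb'$ are red. So $(b'/b,\,b^2,\,bb')$ is a red triple, a contradiction.

*Case 2: $4$ is blue.* If some $b\in\{2a,8a\}$ is red, then $b/2$ and $2b$ are blue, and $(4,b/2,2b)$ is a blue triple. Otherwise $(4,2a,8a)$ is a blue triple. Either way we have a contradiction.

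There are at least $(\sqrt{n/8}-3)/2$ choices of $a$, and each triple arises from at most two of them. So there are at least $(\sqrt{n/8}-3)/4\ge\sqrt n/12-1$ monochromatic triples. ∎
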